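\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\Lzero}{\mathbb{L}_0}
\newcommand{\Xd}{\mathbb{X}_d}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
We extend the $\Gzero$ dichotomy to a class of dihypergraphs on non-separable spaces. It contains Miller's uniformly analytic families, the $\kappa$-Souslin digraphs, and the Borel subgraphs of orbit equivalence relations of continuous Polish group actions on arbitrary complete metric spaces. We also treat two-colorings, and show that no such dichotomy holds for all locally countable $F_\sigma$ graphs.
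\end{abstract}

\title{A non-separable $\Gzero$ dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We work in $\mathtt{ZFC}$. Throughout, $\lambda$ is an infinite cardinal and $2 \le d \le \aleph_0$, both viewed as discrete spaces. A sequence $(A_j)_{j \in J}$ of subsets of a topological space is \emph{open separated} if its terms can be enlarged to pairwise disjoint open sets. It is \emph{$\lambda$-separated} if there are open sets $U_{j,\xi}$ such that $A_j \subseteq \bigcup_{\xi < \lambda} U_{j,\xi}$ for all $j \in J$ and $(U_{j,\xi})_{j \in J}$ is pairwise disjoint for all $\xi < \lambda$. The \emph{$\lambda$-quasi-Borel} sets are generated from the open sets by complements, unions of at most $\lambda$ sets, and open-separated unions. A continuous map $f$ is \emph{$\lambda$-narrow} if $(f(A_j))_{j \in J}$ is $\lambda$-separated whenever $(A_j)_{j \in J}$ is.

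When $\lambda = \aleph_0$, we write \emph{$\sigma$-separated}, \emph{quasi-Borel}, and \emph{narrow}. The second term is that of \cite{Miller26}. In metrizable spaces, these are the $\sigma$-discretely decomposable families, extended Borel sets, and continuous index-$\sigma$-discrete maps of non-separable descriptive set theory (see \cite{Hansell71, Hansell73, Hansell85, Michael}).

A \emph{$d$-dimensional dihypergraph} on $X$ is a set $G \subseteq X^d$ of non-constant sequences, called \emph{edges}. It is a \emph{digraph} if $d = 2$, and a \emph{graph} if it is also symmetric. Let $V(G)$ be the set of points appearing in edges. A set $B \subseteq X$ is \emph{$G$-independent} if $G \cap B^d = \emptyset$. A \emph{coloring} of $G$ is a function on $X$ with $G$-independent fibers, and we call a function $\lambda$-separated or $\lambda$-quasi-Borel if its fibers are. A \emph{homomorphism} is a map that sends edges to edges. A \emph{$\lambda$-narrow presentation} of $G$ is a map $\psi = (\psi_i)_{i < d}$ from a completely metrizable space $D$ onto $G$ for which each $\psi_i \colon D \to X$ is $\lambda$-narrow. We say that $G$ is \emph{$\lambda$-narrow} if it has such a presentation. No bound is placed on the weight of $D$.

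Choose $\bs_n \in d^n$ so that every element of $d^{<\N}$ is an initial segment of some $\bs_n$. The set $\Xd = \{y \in d^\N \mid \exists^\infty n \ \forall k < n \ y(k) < n\}$ is a dense $G_\delta$, is closed under finite modifications, and equals $d^\N$ when $d$ is finite. Let $\Gzero^d$ be the dihypergraph on $\Xd$ whose edges are the sequences of the form $(\bs_n \cat (i) \cat w)_{i < d}$, and set $\Gzero = \Gzero^2$.

Kechris--Solecki--Todorcevic \cite{KST} showed that $\Gzero$ is the only obstruction to countable Borel colorings of analytic graphs, and Lecomte \cite{Lecomte} found the analog in countably infinite dimension. Kanovei \cite{Kanovei} treated $\kappa$-Souslin graphs. Recently, Miller \cite{Miller26} treated uniformly analytic families of digraphs with parameters in $\kappa^\N$, and deduced Kanovei's theorem from this case. Our main result contains both theorems of \cite{Miller26}, and requires no parameter space:

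\begin{introtheorem} \label{thm:main}
Suppose that $X$ is a Hausdorff space and $G$ is a $\lambda$-narrow $d$-dimensional dihypergraph on $X$. Then at least one of the following holds:
\begin{enumerate}
\item There is a $\lambda$-separated $\lambda$-quasi-Borel coloring of $G$.
\item There is a continuous homomorphism from $\Gzero^d$ to $G$.
\end{enumerate}
If $\lambda < \covM$, and in particular if $\lambda = \aleph_0$, then exactly one holds.
\end{introtheorem}

Here $\covM$ is the least number of meager sets needed to cover a non-empty perfect Polish space. When there is a parameter, the color classes can be merged:

\begin{introtheorem} \label{thm:parameters}
Suppose that $P$ is completely metrizable, $X$ is Hausdorff, $D \subseteq P \times \lambda^\N$ is closed, $\theta \colon D \to X^d$ is continuous, and $G_p = \{\theta(p, \tau) \mid (p, \tau) \in D\}$ is a dihypergraph for all $p \in P$. Then at least one of the following holds, and exactly one if $\lambda < \covM$:
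\begin{enumerate}
\item There is a $\lambda$-quasi-Borel map $c \colon P \times X \to \lambda$ such that $c(p, \cdot)$ is a coloring of $G_p$ for all $p \in P$.
\item Some $G_p$ admits a continuous homomorphism from $\Gzero^d$.
\end{enumerate}
\end{introtheorem}

The case where $d = 2$, $\lambda = \aleph_0$, and $P = \kappa^\N$ is \cite[Theorem 1]{Miller26}. The case where $d = 2$ and $P$ is a singleton yields Kanovei's theorem.

Theorem \ref{thm:main} also applies where every continuous invariant is constant. A subset of a metrizable space $Y$ is \emph{Souslin-$\mathcal{F}$} if it is the projection of a closed subset of $Y \times \N^\N$. All Borel sets have this property.

\begin{introtheorem} \label{thm:actions}
Suppose that $X$ is completely metrizable, $E$ is an equivalence relation on $X$ whose classes are separable and whose saturations of open sets are open, and $G \subseteq X^d$ is a Souslin-$\mathcal{F}$ dihypergraph each of whose edges lies in a single $E$-class. Then $G$ has a $\sigma$-separated quasi-Borel coloring if and only if there is no continuous homomorphism from $\Gzero^d$ to $G$.
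\end{introtheorem}

The orbit equivalence relation of any continuous action of a Polish group satisfies the hypotheses on $E$. Even for actions of $\mathbb{Z}$, the coloring cannot in general be taken to have countable range (see Proposition \ref{prop:shift}).

Carroy--Miller--Schrittesser--Vidny\'anszky found a Borel graph $\Lzero$ on a Polish space such that an analytic graph on a Hausdorff space has a Borel two-coloring if and only if it admits no continuous homomorphism from $\Lzero$ (see \cite[Theorems 1.1 and 3.1]{CMSV}). This extends as well:

\begin{introtheorem} \label{thm:two}
Suppose that $X$ is a Hausdorff space and $G$ is a $\lambda$-narrow graph on $X$. Then at least one of the following holds, and exactly one if $\lambda = \aleph_0$:
\begin{enumerate}
\item There is a $\lambda$-quasi-Borel coloring $c \colon X \to 2$ of $G$.
\item There is a continuous homomorphism from $\Lzero$ to $G$.
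\end{enumerate}
\end{introtheorem}

One might hope to replace narrowness with separability of the connected components. This is impossible, even if countably many obstructions are allowed:

\begin{introtheorem} \label{thm:antibasis}
There are acyclic locally countable $F_\sigma$ graphs $G_\nu$, for $\nu < \omega_1$, on a completely metrizable space such that:
\begin{enumerate}
\item No $G_\nu$ admits a continuous homomorphism from $\Gzero$.
\item No $G_\nu$ has a $\sigma$-separated quasi-Borel coloring.
\item Every digraph on a topological space that has continuous homomorphisms to two of the graphs $G_\nu$ has a $\sigma$-separated quasi-Borel coloring.
\end{enumerate}
\end{introtheorem}

The basic properties of narrow maps are collected in \S\ref{sec:narrow}, and \S\ref{sec:separation} provides quasi-Borel enlargements of independent sets. Theorem \ref{thm:main} is proved for $\lambda = \aleph_0$ in \S\ref{sec:countable} and for all $\lambda$ in \S\ref{sec:general}. We deduce Theorems \ref{thm:parameters} and \ref{thm:actions} in \S\ref{sec:applications} and Theorem \ref{thm:two} in \S\ref{sec:two}. The graphs of Theorem \ref{thm:antibasis} are built in \S\ref{sec:antibasis}.

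\section{Narrow maps} \label{sec:narrow}

Background on metrizable spaces can be found in \cite[Chapter 4]{Engelking}. Recall that they have $\sigma$-discrete bases, that their open covers have $\sigma$-discrete open refinements, and that complete metrizability passes to $G_\delta$ subspaces, countable products, and arbitrary sums. Every $\sigma$-discrete family of open sets is $\sigma$-separated, and every sequence of at most $\lambda$ sets is $\lambda$-separated. Every $\lambda$-separated sequence $(A_j)_{j \in J}$ has an \emph{expansion}, by which we mean a $\lambda$-separated sequence of open sets $O_j \supseteq A_j$.

\begin{proposition} \label{prop:separated}
The $\lambda$-separated sequences are closed under:
\begin{enumerate}
\item Taking subsequences, shrinking terms, and continuous preimages.
\item Concatenating at most $\lambda$ sequences.
\item Passing from $(A_j)_{j \in J}$ to $(\bigcup_{j \in J_k} A_j)_{k \in K}$, where the sets $J_k \subseteq J$ are pairwise disjoint.
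\item Passing from $(A_j)_{j \in J}$ and $(B_k)_{k \in K}$ to $(A_j \cap B_k)_{(j,k) \in J \times K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), (3), and (4), apply the corresponding operation to the witnessing open sets, indexing them by $\lambda \times \lambda$ in (4). For (2), give each sequence its own copy of $\lambda$.
\end{proof}

We will usually apply Proposition \ref{prop:separated} without mention, as we will the fact that continuous preimages of $\lambda$-quasi-Borel sets are $\lambda$-quasi-Borel.

\begin{proposition} \label{prop:cover}
Suppose that $(B_j)_{j \in J}$ is a $\lambda$-separated sequence of $\lambda$-quasi-Borel subsets of $X$. Then its union is $\lambda$-quasi-Borel. If the sets $B_j$ are $G$-independent and cover $V(G)$, then $G$ has a $\lambda$-separated $\lambda$-quasi-Borel coloring with at most $|J| + 1$ colors.
\end{proposition}

\begin{proof}
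If the sets $U_{j,\xi}$ are witnesses, then $\bigcup_j B_j = \bigcup_{\xi < \lambda} \bigcup_j (B_j \cap U_{j,\xi})$, and the inner unions are open separated. For the coloring, well-order $J$ and use the sets $B_j \setminus \bigcup_{k < j} B_k$ together with $X \setminus \bigcup_j B_j$.
\end{proof}

\begin{proposition} \label{prop:subbase}
Suppose that $f \colon D \to X$ is continuous and $(W_j)_{j \in J}$ is a subbase for $D$ such that $(f(W_j))_{j \in J}$ is $\lambda$-separated. Then $f$ is $\lambda$-narrow.
\end{proposition}

\begin{proof}
The sets $W_t = \bigcap_{k < |t|} W_{t(k)}$, for $t \in J^{<\N}$, form a base, and $(f(W_t))_t$ is $\lambda$-separated since $f(W_t) \subseteq \bigcap_{k < |t|} f(W_{t(k)})$. If $(U_i)_{i \in I}$ is a pairwise disjoint sequence of open sets, then the index sets $\{t \mid \emptyset \neq W_t \subseteq U_i\}$ are pairwise disjoint, so $(f(U_i))_{i \in I}$ is $\lambda$-separated. The general case follows from parts (1)--(3) of Proposition \ref{prop:separated}.
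\end{proof}

Given continuous maps $f$ and $g$ with the same domain, we say that $f$ \emph{controls} $g$ if $(f(g^{-1}(A_j)))_{j \in J}$ is $\sigma$-separated whenever $(A_j)_{j \in J}$ is.

\begin{proposition} \label{prop:control}
Control is transitive. If $\phi$ is narrow, then $g$ and $\phi \circ g$ control one another. If $f$ is defined on a subspace of a countable product of metrizable spaces and controls every coordinate map, then $f$ is narrow.
\end{proposition}

\begin{proof}
The first claim holds because $f(h^{-1}(A)) \subseteq f(g^{-1}(g(h^{-1}(A))))$. The second holds because $(\phi \circ g)(g^{-1}(A)) \subseteq \phi(A)$ and $g((\phi \circ g)^{-1}(A)) \subseteq \phi^{-1}(A)$. For the third, pull back a $\sigma$-discrete base from each factor and apply Proposition \ref{prop:subbase}.
\end{proof}

A set $A \subseteq X$ is \emph{narrowly analytic} if it is the range of a narrow map from a completely metrizable space into $X$. The next two facts are versions of familiar ones from Hansell's theory (cf.\ also \cite[\S1]{Miller26}).

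\begin{proposition} \label{prop:closure}
Suppose that $X$ is a Hausdorff space. Then countable intersections and $\sigma$-separated unions of narrowly analytic subsets of $X$ are narrowly analytic.
\end{proposition}

\begin{proof}
Let $\phi_j \colon C_j \to X$, for $j \in J$, be narrow maps on completely metrizable spaces. If $J = \N$, then $C = \{z \in \prod_j C_j \mid \forall j \ \phi_j(z_j) = \phi_0(z_0)\}$ is closed. The map $z \mapsto \phi_0(z_0)$ on $C$ has range $\bigcap_j \phi_j(C_j)$, and is narrow by Proposition \ref{prop:control}.

Suppose instead that the sets $U_{j,m}$ witness that $(\phi_j(C_j))_{j \in J}$ is $\sigma$-separated, and let $\phi$ be the induced map on the sum of the spaces $C_j$. Given a $\sigma$-separated sequence $(A_k)_k$ in the sum, fix witnesses $W^j_{k,n}$ for $(\phi_j(A_k \cap C_j))_k$. Then the sets $W_{k,(m,n)} = \bigcup_j (U_{j,m} \cap W^j_{k,n})$ are witnesses for $(\phi(A_k))_k$, so $\phi$ is narrow.
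\end{proof}

\begin{proposition} \label{prop:images}
Suppose that $D$ is completely metrizable, $B \subseteq D$ is quasi-Borel, and $f \colon D \to X$ is narrow. Then $f(B)$ is narrowly analytic.
\end{proposition}

\begin{proof}
Compositions of narrow maps are narrow, so it is enough to check, by induction on the construction of $B$, that $B$ and $D \setminus B$ are narrowly analytic in $D$. This holds for open sets, since inclusions of subspaces of $D$ are narrow by Proposition \ref{prop:subbase}. Proposition \ref{prop:closure} handles countable unions. It also handles the union $B$ of sets $B_j$ contained in pairwise disjoint open sets $U_j$, as $D \setminus B = (D \setminus \bigcup_j U_j) \cup \bigcup_j (U_j \setminus B_j)$.
\end{proof}

\section{Separation} \label{sec:separation}

In Polish spaces, the following fact is a consequence of the first reflection theorem (see \cite[\S35.C]{Kechris}). We give a direct recursion in the spirit of \cite[\S2]{Miller26}. As $d$ may be infinite, it must handle all coordinates at once.

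\begin{proposition} \label{prop:enlarge}
Suppose that $X$ is a Hausdorff space, $G$ is a narrow $d$-dimensional dihypergraph on $X$, and $A \subseteq X$ is narrowly analytic and $G$-independent. Then $A$ is contained in a $G$-independent quasi-Borel set.
\end{proposition}

\begin{proof}
Fix a narrow presentation $\psi \colon D \to G$, a narrow map $\phi \colon C \to X$ with range $A$, and compatible complete metrics on $C$ and $D$. Let $\calU_n$ and $\calV_n$ be $\sigma$-discrete open covers of $C$ and $D$ by sets of diameter at most $2^{-n}$. Put $S = \bigcup_n \prod_{k < n} \calU_k$ and $T = \bigcup_n \prod_{k < n} \calV_k$. For $s \in S$ and $t \in T$, set $C_s = C \cap \bigcap_{k < |s|} s(k)$ and $D_t = D \cap \bigcap_{k < |t|} t(k)$. Both $(C_s)_{s \in S}$ and $(D_t)_{t \in T}$ are $\sigma$-separated. Fix an expansion $(U_s)_{s \in S}$ of $(\phi(C_s))_{s \in S}$, and set $F_\emptyset = X$ and $F_s = U_s \cap \overline{\phi(C_s)}$ for $s \neq \emptyset$. Then $(F_s)_{s \in S}$ is a $\sigma$-separated sequence of Borel sets.

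A \emph{node of height $n$} is a pair $r = (t, (s_i)_{i < d}) \in T \times S^d$ such that $|t| = n$, $|s_i| = \max(n - i, 0)$ for all $i < d$, and the set
\[
  E_r = D_t \cap \bigcap_{i < d} \psi_i^{-1}(F_{s_i})
\]
is non-empty. A \emph{child} of $r$ is a node of height $n + 1$ that extends $r$ in every coordinate. At each height, only finitely many of the sequences $s_i$ are non-empty, so $(E_r)_r$ is $\sigma$-separated. Hence so is $(\bigcup_{i < d} \psi_i(E_r))_r$. Fix an expansion $(O_r)_r$ of the latter sequence.

\begin{lemma} \label{lem:wellfounded}
There is no infinite sequence of nodes in which each is a child of the one before.
\end{lemma}

\begin{proof}
Given such a sequence $r_n = (t_n, (s_{i,n})_{i < d})$, choose $e_n \in E_{r_n}$. These points form a Cauchy sequence, with limit $e$, say. Fix $i < d$. The sets $C_{s_{i,n}}$ are non-empty and decreasing, and their diameters tend to zero, so there exists $z_i \in C$ whose every neighborhood contains all but finitely many of them. If $\psi_i(e) \neq \phi(z_i)$, then these points have disjoint open neighborhoods $U$ and $U'$. For large $n$, we then have $\psi_i(e_n) \in U$ and $\psi_i(e_n) \in F_{s_{i,n}} \subseteq \overline{U'}$, which is absurd. Thus $\psi(e) \in A^d$, contrary to the independence of $A$.
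\end{proof}

By recursion on $r$, we can therefore define, for all $s \in S$,
\[
  B_{r,s} = \bigcup_{s'} \Bigl( F_{s'} \setminus \bigcup_{r'} (O_{r'} \setminus B_{r',s'}) \Bigr),
\]
where $s'$ ranges over the one-step extensions of $s$ in $S$ and $r'$ ranges over the children of $r$. Both unions are $\sigma$-separated, so each $B_{r,s}$ is quasi-Borel. As $C_s = \bigcup_{s'} C_{s'}$, induction on $r$ shows that $\phi(C_s) \subseteq B_{r,s}$. It follows that
\[
  B = X \setminus \bigcup_r (O_r \setminus B_{r,\emptyset})
\]
is a quasi-Borel superset of $A$.

Suppose that $e \in D$ and $x_i = \psi_i(e)$ is in $B$ for all $i < d$. Whenever $e \in E_r$, every $x_i$ is in $O_r$, and hence in $B_{r,\emptyset}$. Call a node $r = (t, (s_i)_{i < d})$ \emph{good} if $e \in E_r$ and $x_i \in B_{r,s_i}$ for all $i < d$. Then the node of height zero is good. Given a good node $r$ of height $n$, choose a one-step extension $t'$ of $t$ with $e \in D_{t'}$. For $i \le n$, let $s_i'$ be a one-step extension of $s_i$ witnessing that $x_i \in B_{r,s_i}$. For $i > n$, set $s_i' = \emptyset$. Then $r' = (t', (s_i')_{i < d})$ is a child of $r$ with $e \in E_{r'}$, so every $x_i$ is in $O_{r'}$, and therefore in $B_{r',s_i'}$. Thus every good node has a good child, contradicting Lemma \ref{lem:wellfounded}.
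\end{proof}

\section{The narrow $\Gzero$ dichotomy} \label{sec:countable}

The use of configurations and approximations below comes from Miller's classical proof (see \cite[\S1]{deRancourtMiller}), and the device of controlling only finitely many diameters at each level comes from \cite{Lecomte} (see also \cite{Miller11}). The new point is Lemma \ref{lem:propagation}: because configurations are connected, a single vertex controls an entire configuration. This takes over the role played by the parameter in \cite{Miller26}.

\begin{proposition} \label{prop:dichotomy}
Suppose that $X$ is a Hausdorff space, $G$ is a $d$-dimensional dihypergraph on $X$ with no $\sigma$-separated quasi-Borel coloring, and $\psi \colon D \to G$ is a narrow presentation. Then there is a continuous homomorphism from $\Gzero^d$ to $\psi(D_0)$ for some separable set $D_0 \subseteq D$.
\end{proposition}

\begin{proof}
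By Proposition \ref{prop:closure}, there are a completely metrizable space $C$ and a narrow map $\phi \colon C \to X$ with range $V(G)$. Fix compatible complete metrics on $C$ and $D$.

An \emph{$n$-configuration} $\gamma$ consists of points $z_u(\gamma) \in C$, for $u \in d^n$, and $e_{k,v}(\gamma) \in D$, for $k < n$ and $v \in d^{n-k-1}$, such that
\[
  \psi_i(e_{k,v}(\gamma)) = \phi(z_{\bs_k \cat (i) \cat v}(\gamma))
\]
for all such $k$ and $v$ and all $i < d$. The space $\Gamma_n$ of $n$-configurations is closed in a countable product of copies of $C$ and $D$, so it is completely metrizable. Set $x_u = \phi \circ z_u$.

\begin{lemma} \label{lem:propagation}
Suppose that $n \in \N$ and $u \in d^n$. Then $x_u \colon \Gamma_n \to X$ is narrow.
\end{lemma}

\begin{proof}
The sets $\{\bs_k \cat (i) \cat v \mid i < d\}$ form a connected hypergraph on $d^n$. This follows by induction, since the hypergraph on $d^{n+1}$ consists of $d$ copies of that on $d^n$ and one edge meeting all of them. By Proposition \ref{prop:control}, the maps $e_{k,v}$ and $x_{\bs_k \cat (i) \cat v} = \psi_i \circ e_{k,v}$ control one another, as do $z_{u'}$ and $x_{u'}$ for all $u' \in d^n$. By transitivity, $x_u$ controls every coordinate map, so it is narrow.
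\end{proof}

For $i < d$, define a continuous map $\gamma \mapsto \gamma^i$ from $\Gamma_{n+1}$ to $\Gamma_n$ by $z_u(\gamma^i) = z_{u \cat (i)}(\gamma)$ and $e_{k,v}(\gamma^i) = e_{k, v \cat (i)}(\gamma)$. For $n > 0$, fix a $\sigma$-discrete open cover $\calU_n$ of $\Gamma_n$ by sets $U$ such that $z_u(U)$ has diameter at most $2^{-n}$ whenever the entries of $u$ are less than $n$, and $e_{k,v}(U)$ has diameter at most $2^{-n}$ whenever the entries of $v$ are less than $n$. This is possible because only finitely many coordinates are involved.

An \emph{approximation} is an element of $\bigcup_n \prod_{k < n} \calU_{k+1}$. Associate a Borel set $K_a \subseteq \Gamma_{|a|}$ with each approximation $a$ by setting $K_\emptyset = \Gamma_0$ and
\[
  K_{a \cat (U)} = \{\gamma \in U \mid \forall i < d \ \gamma^i \in K_a\}.
\]
As $K_{a \cat (U)} \subseteq U \cap \{\gamma \mid \gamma^0 \in K_a\}$, induction shows that $(K_a)_{|a| = n}$ is $\sigma$-separated for all $n$. By Lemma \ref{lem:propagation}, the sequence $(x_{\bs_{|a|}}(K_a))_a$, indexed by all approximations, is $\sigma$-separated. Fix an expansion $(O_a)_a$ of it.

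We say that $a$ is \emph{blocked} if there are $G$-independent quasi-Borel sets $B_b \subseteq O_b$, for $b \sqsupseteq a$, such that
\[
  \forall \gamma \in K_a \ \exists u \in d^{|a|} \ x_u(\gamma) \in \bigcup_{b \sqsupseteq a} B_b.
\]

\begin{lemma} \label{lem:blocked}
Suppose that every one-step extension of $a$ is blocked. Then so is $a$.
\end{lemma}

\begin{proof}
Set $n = |a|$. Distinct one-step extensions of $a$ have no common extension, so their witnesses combine to give one set $B_b \subseteq O_b$ for each proper extension $b$ of $a$. The union $B$ of these sets is quasi-Borel, by Proposition \ref{prop:cover}. Hence so is $K = \{\gamma \in K_a \mid \forall u \in d^n \ x_u(\gamma) \notin B\}$, and $A = x_{\bs_n}(K)$ is narrowly analytic, by Proposition \ref{prop:images} and Lemma \ref{lem:propagation}.

We claim that $A$ is $G$-independent. If not, then there exist $e \in D$ and $\gamma_i \in K$ with $\psi_i(e) = x_{\bs_n}(\gamma_i)$ for all $i < d$. Let $\gamma$ be the $(n+1)$-configuration with $e_{n,\emptyset}(\gamma) = e$ and $\gamma^i = \gamma_i$ for all $i < d$, and choose $U \in \calU_{n+1}$ containing $\gamma$. Then $\gamma \in K_{a \cat (U)}$, yet no $x_u(\gamma)$ is in $B$, which is impossible.

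Proposition \ref{prop:enlarge} now gives a $G$-independent quasi-Borel set $B_a$ with $A \subseteq B_a \subseteq O_a$. Then $(B_b)_{b \sqsupseteq a}$ witnesses that $a$ is blocked.
\end{proof}

If $\emptyset$ were blocked, then its witnesses would cover $V(G)$, and Proposition \ref{prop:cover} would give a $\sigma$-separated quasi-Borel coloring. So Lemma \ref{lem:blocked} yields approximations $a_0 \sqsubseteq a_1 \sqsubseteq \cdots$, with $|a_n| = n$, that are not blocked. In particular, we can choose $\gamma_n \in K_{a_n}$. Let $D_0$ be the closure of the countable set of points of the form $e_{k,v}(\gamma_n)$.

Suppose that $y \in \Xd$. The sets $z_{y \res n}(K_{a_n})$ decrease with $n$. For the infinitely many $n > 0$ that exceed all entries of $y \res n$, they have diameter at most $2^{-n}$. So $z(y) = \lim_n z_{y \res n}(\gamma_n)$ exists and lies in all of their closures. As the $n$th set depends only on $y \res n$, the map $z \colon \Xd \to C$ is continuous. Set $\pi = \phi \circ z$.

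Finally, suppose that $y_i = \bs_k \cat (i) \cat w$, for $i < d$, form an edge of $\Gzero^d$. The sets $e_{k, w \res (n-k-1)}(K_{a_n})$, for $n > k$, also decrease, and have diameter at most $2^{-n}$ whenever $n$ exceeds all entries of $y_0 \res n$. So the points $e_{k, w \res (n-k-1)}(\gamma_n)$ converge to some $e \in D_0$. Since $X$ is Hausdorff, it follows that $\psi_i(e) = \lim_n \phi(z_{y_i \res n}(\gamma_n)) = \pi(y_i)$ for all $i < d$. Thus $\pi$ is a homomorphism from $\Gzero^d$ to $\psi(D_0)$.
\end{proof}

In any space of infinite sequences, we use $\calN_s$ to denote the set of extensions of the finite sequence $s$. The next argument is the standard one.

\begin{proposition} \label{prop:exclusive}
Suppose that $\lambda < \covM$. Then $\Gzero^d$ has no $\lambda$-separated $\lambda$-quasi-Borel coloring.
\end{proposition}

\begin{proof}
Let $\calI$ be the ideal of unions of at most $\lambda$ meager subsets of $d^\N$, so that $d^\N \notin \calI$. As $\Xd$ is second countable, open-separated sequences in $\Xd$ have only countably many non-empty terms. So every $\lambda$-quasi-Borel subset of $\Xd$ is open modulo $\calI$, and a $\lambda$-separated coloring has at most $\lambda$ non-empty fibers. One such fiber $B$ would then satisfy $\calN_{\bs_n} \setminus B \in \calI$ for some $n$. But then, for all $w$ outside of a set in $\calI$, the sequence $(\bs_n \cat (i) \cat w)_{i < d}$ is an edge in $B^d$.
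\end{proof}

\section{The $\lambda$-narrow $\Gzero$ dichotomy} \label{sec:general}

Here we adapt the argument of \cite[\S4]{Miller26}, in which one adds a parameter from $\lambda^\N$ and then removes it with a category quantifier. Our parameter lists witnesses to narrowness.

\begin{proposition} \label{prop:stratify}
Suppose that $G$ is a $\lambda$-narrow $d$-dimensional dihypergraph on $X$. Then there is a narrow $d$-dimensional dihypergraph $G'$ on $\lambda^\N \times X$ such that:
\begin{enumerate}
\item The map $\proj_X$ is a homomorphism from $G'$ to $G$.
\item If $(x_i)_{i < d} \in G$, then $((\tau, x_i))_{i < d} \in G'$ for comeagerly many $\tau \in \lambda^\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a $\lambda$-narrow presentation $\psi \colon D \to G$, a base $\calB = \bigcup_n \calB_n$ for $D$ with each $\calB_n$ discrete, and sets $U_{W,\xi}$ witnessing that $(\bigcup_{i < d} \psi_i(W))_{W \in \calB}$ is $\lambda$-separated. The open sets
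\[
  O_W = \bigcup_{m \in \N} \{(\tau, x) \in \lambda^\N \times X \mid x \in U_{W,\tau(m)}\}
\]
form a $\sigma$-separated sequence, since their $m$th pieces are pairwise disjoint for each $m$. Set $\psi_i'(\tau, e) = (\tau, \psi_i(e))$ and
\[
  D' = \{(\tau, e) \in \lambda^\N \times D \mid \forall i < d \ \forall W \in \calB \ (e \in W \Rightarrow \psi_i'(\tau, e) \in O_W)\}.
\]
For fixed $i$ and $n$, the conditions given by $W \in \calB_n$ together define the union of the closed set where $e \notin \bigcup \calB_n$ with an open set. So $D'$ is $G_\delta$, and therefore completely metrizable. The map $\psi_i'$ sends $D' \cap (\calN_s \times D)$ into $\calN_s \times X$ and $D' \cap (\lambda^\N \times W)$ into $O_W$, so its restriction to $D'$ is narrow, by Proposition \ref{prop:subbase}. Thus $G' = \psi'(D')$ is a narrow dihypergraph satisfying (1).

Each $e \in D$ is in only countably many $W \in \calB$. So there is a countable set $L \subseteq \lambda$ such that $(\tau, e) \in D'$ whenever the range of $\tau$ contains $L$. This gives (2).
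\end{proof}

An open-separated union of nowhere dense sets is nowhere dense. Consequently, in every topological space, $\sigma$-separated unions of meager sets are meager and quasi-Borel sets have the Baire property. For $B \subseteq \lambda^\N \times X$ and $s \in \lambda^{<\N}$, let $B^{*s}$ be the set of $x \in X$ such that $(\tau, x) \in B$ for comeagerly many $\tau \in \calN_s$.

\begin{proposition} \label{prop:transform}
Suppose that $s \in \lambda^{<\N}$.
\begin{enumerate}
\item If $(B_j)_{j \in J}$ is $\sigma$-separated in $\lambda^\N \times X$, then $(B_j^{*s})_{j \in J}$ is $\lambda$-separated.
\item If $B \subseteq \lambda^\N \times X$ is quasi-Borel, then $B^{*s}$ is $\lambda$-quasi-Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v \in \lambda^{<\N}$ and open $O \subseteq \lambda^\N \times X$, let $O[v]$ be the largest open set $U \subseteq X$ with $\calN_v \times U \subseteq O$. If the sets $U_{j,m}$ are witnesses for $(B_j)_{j \in J}$, then the sets $U_{j,m}[v]$, indexed by $(m, v) \in \N \times \lambda^{<\N}$, are witnesses for $(\proj_X(B_j))_{j \in J}$. This gives (1).

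We prove (2), for all $s$ at once, by induction on the construction of $B$. If $O$ is open, $B$ is quasi-Borel, and $(B_j)_{j \in J}$ is a $\sigma$-separated sequence of quasi-Borel sets, then the above remarks on category show that
\begin{align*}
  O^{*s} & = \textstyle \bigcap_{u \sqsupseteq s} \bigcup_{v \sqsupseteq u} O[v], \\
  ((\lambda^\N \times X) \setminus B)^{*s} & = \textstyle X \setminus \bigcup_{u \sqsupseteq s} B^{*u}, \\
  \textstyle (\bigcup_j B_j)^{*s} & = \textstyle \bigcap_{u \sqsupseteq s} \bigcup_{v \sqsupseteq u} \bigcup_j B_j^{*v}.
\end{align*}
The union over $j$ on the right is $\lambda$-separated, by (1). The other unions and intersections on the right have $\lambda$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (2) fails, and let $G'$ be as in Proposition \ref{prop:stratify}. There is no continuous homomorphism from $\Gzero^d$ to $G'$, so Proposition \ref{prop:dichotomy} gives a $\sigma$-separated partition $(B_j)_{j \in J}$ of $\lambda^\N \times X$ into $G'$-independent quasi-Borel sets. By Proposition \ref{prop:transform}, the sets $B_j^{*s}$, for $j \in J$ and $s \in \lambda^{<\N}$, form a $\lambda$-separated sequence of $\lambda$-quasi-Borel sets. They cover $X$, since for each $x \in X$, one of the sets $\{\tau \mid (\tau, x) \in B_j\}$ is non-meager and has the Baire property. They are $G$-independent, since if $(x_i)_{i < d}$ were an edge of $G$ in $B_j^{*s}$, then $((\tau, x_i))_{i < d}$ would be an edge of $G'$ in $B_j$ for comeagerly many $\tau \in \calN_s$. So Proposition \ref{prop:cover} yields (1).

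Colorings as in (1) pull back through continuous homomorphisms, so the final claim follows from Proposition \ref{prop:exclusive}.
\end{proof}

\section{Parameters and group actions} \label{sec:applications}

In both applications, narrowness comes from Proposition \ref{prop:subbase}.

\begin{proof}[Proof of Theorem \ref{thm:parameters}]
Define $q \colon D \to P$ and $\psi_i \colon D \to P \times X$ by $q(p, \tau) = p$ and $\psi_i(p, \tau) = (p, \theta(p, \tau)(i))$. Fix a $\sigma$-discrete base $\calB$ for $P$. The sets $q^{-1}(W)$, for $W \in \calB$, and the $\lambda$ sets $D \cap (P \times \calN_s)$ form a subbase for $D$. So $q$ and the maps $\psi_i$ are $\lambda$-narrow, and Theorem \ref{thm:main} applies to the dihypergraph $G = \psi(D)$ on $P \times X$.

Suppose that $\pi$ is a continuous homomorphism from $\Gzero^d$ to $G$. Then $\proj_P \circ \pi$ is constant on each edge. By the connectedness noted in the proof of Lemma \ref{lem:propagation}, it is invariant under finite modifications. By continuity, it has a constant value $p$, so $\proj_X \circ \pi$ is a homomorphism to $G_p$.

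Otherwise, let $(B_j)_{j \in J}$ list the fibers of a $\lambda$-separated $\lambda$-quasi-Borel coloring of $G$. The sets $\proj_P(B_j \cap V(G)) = q(\bigcup_{i < d} \psi_i^{-1}(B_j))$ form a $\lambda$-separated sequence in $P$. Fix witnesses $U_{j,\xi}$, and set
\[
  C_\xi = \bigcup_{j \in J} \bigl( B_j \cap (U_{j,\xi} \times X) \bigr)
\]
for $\xi < \lambda$. These sets are $\lambda$-quasi-Borel and cover $V(G)$. They are $G$-independent, because the points of an edge share their parameter, which is in $U_{j,\xi}$ for at most one $j$. So Proposition \ref{prop:cover} yields (1). If $\lambda < \covM$, then Proposition \ref{prop:exclusive} shows that (1) and (2) are incompatible.
\end{proof}

To recover Kanovei's theorem in the form of \cite[Theorem 2]{Miller26}, suppose that $P$ is a singleton, so that $G$ is \emph{$\lambda$-Souslin}, meaning a continuous image of a closed subset of $\lambda^\N$. Then $V(G)$ meets at most $\lambda$ members of any disjoint family of open sets. Hence every $\lambda$-quasi-Borel set agrees on $V(G)$ with a \emph{$\lambda^+$-Borel} set, meaning one generated from open sets by complements and unions of at most $\lambda$ sets. As independence depends only on the trace on $V(G)$, we can replace the color classes with such sets, add the complement of their union, and disjointify.

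\begin{proof}[Proof of Theorem \ref{thm:actions}]
By Theorem \ref{thm:main}, it is enough to show that $G$ is narrow. Fix a base $\calB = \bigcup_n \calB_n$ for $X$, where each $\calB_n$ is a discrete family of non-empty sets. Each $E$-class meets only countably many $W \in \calB$, so each point is in the saturation $[W]_E$ for only countably many $W \in \calB$. For each $U \in \calB$, we can therefore fix an injection $\iota_U \colon \{W \in \calB \mid U \subseteq [W]_E\} \to \N$. As $[W]_E$ is open, the sets
\[
  U_{W,(m,n)} = \bigcup \{U \in \calB_n \mid U \subseteq [W]_E \text{ and } \iota_U(W) = m\}
\]
witness that $([W]_E)_{W \in \calB}$ is $\sigma$-separated.

Fix a closed set $D \subseteq X^d \times \N^\N$ that projects onto $G$, and let $\psi \colon D \to G$ be the projection. The sets $\psi_k^{-1}(W)$, for $k < d$ and $W \in \calB$, and the countably many sets $D \cap (X^d \times \calN_s)$ form a subbase for $D$. As $\psi_i(\psi_k^{-1}(W)) \subseteq [W]_E$, each $\psi_i$ is narrow.
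\end{proof}

Without a parameter, uncountably many colors may be needed:

\begin{proposition} \label{prop:shift}
Suppose that $T$ is the shift on $\omega_1^{\mathbb{Z}}$, where $\omega_1$ is discrete. Then the $F_\sigma$ graph $G = \{(x, T^n(x)) \mid n \in \mathbb{Z} \text{ and } x(0) \neq T^n(x)(0)\}$ has a $\sigma$-separated quasi-Borel coloring, but none with countable range.
\end{proposition}

\begin{proof}
The coloring $x \mapsto x(0)$ has clopen fibers. Suppose that $c \colon \omega_1^{\mathbb{Z}} \to \N$ is quasi-Borel. For each $\alpha < \omega_1$, there is a non-empty basic open set $W_\alpha \subseteq \{x \mid x(0) = \alpha\}$ in which some fiber of $c$ is comeager. Choose $\alpha \neq \beta$ for which the fiber is the same, and $n$ so large that $W_\alpha \cap T^{-n}(W_\beta) \neq \emptyset$. For comeagerly many $x$ in this set, $(x, T^n(x))$ is an edge on which $c$ is constant.
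\end{proof}

\section{The $\lambda$-narrow $\Lzero$ dichotomy} \label{sec:two}

As in \cite[\S3]{CMSV}, we build two-colorings from sets containing no two points joined by a walk of odd length. Let $G(A)$ denote the set of $G$-neighbors of points of $A$.

\begin{proposition} \label{prop:glue}
Suppose that $G$ is a graph on $X$ and $(B_{j,i})_{(j,i) \in J \times 2}$ is a $\lambda$-separated sequence of $G$-independent $\lambda$-quasi-Borel sets that covers $V(G)$ and satisfies $G(B_{j,i}) \subseteq B_{j,1-i}$. Then $G$ has a $\lambda$-quasi-Borel two-coloring.
\end{proposition}

\begin{proof}
Well-order $J$, set $Y_j = B_{j,0} \cup B_{j,1}$, and consider the $\lambda$-quasi-Borel set $B = \bigcup_j (B_{j,0} \setminus \bigcup_{k < j} Y_k)$. The two ends of an edge belong to the same sets $Y_j$. For the least such $j$, exactly one of them is in $B_{j,0}$, so exactly one of them is in $B$.
\end{proof}

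\begin{proof}[Proof of Theorem \ref{thm:two}]
Quasi-Borel subsets of Polish spaces are Borel, and $\Lzero$ has no Borel two-coloring, so the alternatives are incompatible when $\lambda = \aleph_0$. Assume now that (2) fails.

We first treat the case where $\lambda = \aleph_0$. Fix a narrow presentation $\psi \colon D \to G$, and let $Z$ be the sum, over odd $n$, of the spaces
\[
  Z_n = \{(e_k)_{k < n} \in D^n \mid \forall k < n - 1 \ \psi_1(e_k) = \psi_0(e_{k+1})\}.
\]
Then $Z$ is completely metrizable. By Proposition \ref{prop:control}, consecutive coordinates on $Z_n$ control one another, so the endpoint maps $\psi_0(e_0)$ and $\psi_1(e_{n-1})$ are narrow on each $Z_n$, and hence on $Z$. Let $\chi \colon Z \to X^2$ be the pair of endpoint maps, and set $H = \chi(Z)$.

If $Z' \subseteq Z$ is separable, then the coordinates of its elements lie in a closed separable set $D' \subseteq D$. The symmetrization of $\psi(D')$ is an analytic subgraph of $G$, so the theorem of \cite{CMSV} quoted in the introduction gives it a Borel two-coloring. This map takes different values at the two ends of every pair in $\chi(Z')$. Applying this to singletons shows that $H$ is a digraph. Moreover, Proposition \ref{prop:exclusive} shows that no such $\chi(Z')$ admits a continuous homomorphism from $\Gzero$. So Proposition \ref{prop:dichotomy} gives a $\sigma$-separated partition $(B_j^0)_{j \in J}$ of $X$ into $H$-independent quasi-Borel sets.

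Suppose that $(B_j^n)_{j \in J}$ is a $\sigma$-separated sequence of $H$-independent quasi-Borel sets. The sets $G(B_j^n) = \psi_1(\psi_0^{-1}(B_j^n))$ are narrowly analytic, by Proposition \ref{prop:images}, and form a $\sigma$-separated sequence. They are $H$-independent, since an odd walk remains odd when extended by one edge at each end. Applying Proposition \ref{prop:enlarge} to $H$ and intersecting with an expansion, we obtain a $\sigma$-separated sequence of $H$-independent quasi-Borel sets $B_j^{n+1} \supseteq G(B_j^n)$. As $G \subseteq H$ and $B_j^n \cap V(G) \subseteq B_j^{n+2}$, the sets $B_{j,i} = \bigcup_n B_j^{2n+i}$ are $G$-independent, and Proposition \ref{prop:glue} applies.

For general $\lambda$, take $G'$ as in Proposition \ref{prop:stratify}. Its symmetrization is narrow, and $\proj_X$ maps it homomorphically to $G$. So the first case gives it a quasi-Borel two-coloring, with fibers $B_0$ and $B_1$. As in the proof of Theorem \ref{thm:main}, the $\lambda$ sets $B_i^{*s}$ are $\lambda$-quasi-Borel, are $G$-independent, and cover $X$. Part (2) of Proposition \ref{prop:stratify} ensures that $G(B_i^{*s}) \subseteq B_{1-i}^{*s}$, so Proposition \ref{prop:glue} applies again.
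\end{proof}

\section{Graphs that are not narrow} \label{sec:antibasis}

The construction below uses the partition of a non-separable Baire space according to suprema, which goes back to Stone \cite{Stone}. The use of disjoint stationary sets to make products colorable follows Hajnal \cite{Hajnal}.

\begin{proof}[Proof of Theorem \ref{thm:antibasis}]
Let $\mathfrak{c} = 2^{\aleph_0}$, give $\Lambda = \omega_1 \times \mathfrak{c}$ the discrete topology, and set $Z = \Lambda^\N$ and $X = Z \times 2^\N$. For $z \in Z$, write $z(n) = (\alpha_n(z), \xi_n(z))$ and $\delta(z) = \sup_n (\alpha_n(z) + 1)$. We also view $\alpha_n$, $\xi_n$, and $\delta$ as functions on $X$. The sets $\{x \in X \mid \delta(x) \le \alpha\}$ are closed, so $\delta \colon X \to \omega_1$ has Borel fibers and is bounded on separable sets.

An injection of $\Lambda$ into $2^\N$ gives rise to a continuous injection $\iota \colon X \to 2^\N$. As $|Z| = \mathfrak{c}$, we can enumerate as $(K_\xi, h_\xi)_{\xi < \mathfrak{c}}$ the pairs consisting of a Cantor set in $Z$ and a continuous injection of $2^\N$ into itself. Recursively choose distinct points $z_\xi \in K_\xi$, and define continuous maps $f_n \colon X \to X$ by
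\[
  f_n(x) = \bigl( z_{\xi_n(x)}, h_{\xi_n(x)}(\iota(x)) \bigr).
\]
Note that $f_m(x) = f_n(y)$ implies that $x = y$. For $S \subseteq \omega_1$, the sets
\[
  D_{S,n} = \{x \in X \mid \delta(z_{\xi_n(x)}) = \alpha_n(x) \in S\}
\]
are clopen. Let $G_S$ be the symmetrization of $\{(x, f_n(x)) \mid n \in \N \text{ and } x \in D_{S,n}\}$.

If $x \in D_{S,n}$, then $\delta(f_n(x)) = \alpha_n(x) < \delta(x)$. So $\delta$ is a coloring of $G_S$, and the smaller of its two values on each edge is in $S$. The graph $G_S$ is $F_\sigma$ and locally countable. Every point has at most one neighbor at which $\delta$ is larger, so $G_S$ is acyclic. If $\pi$ were a continuous homomorphism from $\Gzero$ to $G_S$, then $\delta \circ \pi$ would be a Borel coloring of $\Gzero$ with countable range, contrary to Proposition \ref{prop:exclusive}.

\begin{lemma} \label{lem:stationary}
Suppose that $S \subseteq \omega_1$ is stationary. Then $G_S$ has no $\sigma$-separated quasi-Borel coloring.
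\end{lemma}

\begin{proof}
Such a coloring would have a non-meager fiber $B$ with the Baire property. Fix $s \in \Lambda^{<\N}$, $t \in 2^{<\N}$, and dense open sets $O_n \subseteq \calN_s \times \calN_t$ whose intersection is contained in $B$. For a sufficiently large regular cardinal $\vartheta$, choose a countable elementary submodel $M$ of $H(\vartheta)$ containing $\Lambda$, $s$, and $(O_n)_{n \in \N}$, such that $\alpha = M \cap \omega_1$ is in $S$. Then $Y = \calN_s \cap (\Lambda \cap M)^\N$ is a non-empty perfect Polish space, and $\delta(z) = \alpha$ for comeagerly many $z \in Y$. By elementarity, the trace of each $O_n$ on $Y \times \calN_t$ is dense. So $B \cap \delta^{-1}(\{\alpha\})$ has comeager trace on $Y \times \calN_t$.

By Mycielski's theorem (see \cite[Theorem 19.1]{Kechris}), every comeager subset of a product of two non-empty perfect Polish spaces contains a product of two Cantor sets. Hence there exists $\xi < \mathfrak{c}$ with $K_\xi \times h_\xi(2^\N) \subseteq B \cap \delta^{-1}(\{\alpha\})$. As $B$ is dense in $\calN_s \times \calN_t$, there exists $x \in B$ with $\alpha_{|s|}(x) = \alpha$ and $\xi_{|s|}(x) = \xi$. Then $x \in D_{S,|s|}$ and $f_{|s|}(x) \in B$, so $B$ is not $G_S$-independent.
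\end{proof}

\begin{lemma} \label{lem:disjoint}
Suppose that $S_0, S_1 \subseteq \omega_1$ are disjoint, $H$ is a digraph on a topological space $Y$, and $\pi_i$ is a continuous homomorphism from $H$ to $G_{S_i}$ for both $i < 2$. Then $H$ has a $\sigma$-separated quasi-Borel coloring.
\end{lemma}

\begin{proof}
The sets $A^i_\alpha = \{y \in Y \mid \delta(\pi_i(y)) = \alpha < \delta(\pi_{1-i}(y))\}$ are Borel and $H$-independent. Fix injections $j_\beta \colon \beta + 1 \to \N$ for $\beta < \omega_1$. Let $U^i_{\alpha,(m,n)}$ be the open set of $y \in Y$ for which $\beta = \alpha_n(\pi_{1-i}(y))$ satisfies $\alpha \le \beta$ and $j_\beta(\alpha) = m$. These sets witness that $(A^i_\alpha)_{\alpha < \omega_1}$ is $\sigma$-separated for both $i < 2$. The complement of $\bigcup_{i,\alpha} A^i_\alpha$ is therefore quasi-Borel. The maps $\delta \circ \pi_0$ and $\delta \circ \pi_1$ agree on it, so their smaller value on any edge within it would be in $S_0 \cap S_1$. Thus it too is $H$-independent.
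\end{proof}

To finish, fix pairwise disjoint stationary sets $S_\nu \subseteq \omega_1$, for $\nu < \omega_1$, and set $G_\nu = G_{S_\nu}$.
\end{proof}

The oriented version of $G_S$ is the range of the map $(n, x) \mapsto (x, f_n(x))$ on the sum of the spaces $D_{S,n}$. The first coordinate of this map is narrow, and the second is countable-to-one. So Theorem \ref{thm:main} fails if narrowness is required of only one coordinate. Taking $E$ to be the connectedness relation of $G_S$ shows that the hypothesis on saturations cannot be dropped from Theorem \ref{thm:actions}.

\begin{thebibliography}{CMSV21}

\bibitem[CMSV21]{CMSV}
R.~Carroy, B.~D. Miller, D.~Schrittesser, and Z.~Vidny\'anszky, \emph{Minimal definable graphs of definable chromatic number at least three}, Forum Math. Sigma \textbf{9} (2021), e7; arXiv:1906.08373.

\bibitem[dRM21]{deRancourtMiller}
N.~de~Rancourt and B.~D. Miller, \emph{The Feldman--Moore, Glimm--Effros, and Lusin--Novikov theorems over quotients}, arXiv:2105.05374.

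\bibitem[Eng89]{Engelking}
R.~Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

\bibitem[Haj85]{Hajnal}
A.~Hajnal, \emph{The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable}, Combinatorica \textbf{5} (1985), 137--139.

\bibitem[Han71]{Hansell71}
R.~W. Hansell, \emph{Borel measurable mappings for nonseparable metric spaces}, Trans. Amer. Math. Soc. \textbf{161} (1971), 145--169.

\bibitem[Han73]{Hansell73}
R.~W. Hansell, \emph{On the nonseparable theory of $k$-Borel and $k$-Souslin sets}, General Topology Appl. \textbf{3} (1973), 161--195.

\bibitem[Han85]{Hansell85}
R.~W. Hansell, \emph{Generalized quotient maps that are inductively index-$\sigma$-discrete}, Pacific J. Math. \textbf{117} (1985), 99--119.

\bibitem[Kan97]{Kanovei}
V.~Kanovei, \emph{Two dichotomy theorems on colourability of non-analytic graphs}, Fund. Math. \textbf{154} (1997), 183--201.

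\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Lec09]{Lecomte}
D.~Lecomte, \emph{A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4181--4193.

\bibitem[Mic82]{Michael}
E.~Michael, \emph{On maps related to $\sigma$-locally finite and $\sigma$-discrete collections of sets}, Pacific J. Math. \textbf{98} (1982), 139--152.

\bibitem[Mil11]{Miller11}
B.~D. Miller, \emph{Dichotomy theorems for countably infinite dimensional analytic hypergraphs}, Ann. Pure Appl. Logic \textbf{162} (2011), 561--565.

\bibitem[Mil26]{Miller26}
B.~Miller, \emph{Two generalizations of the $\mathbb{G}_0$ dichotomy}, arXiv:2610.25587.

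\bibitem[Sto63]{Stone}
A.~H. Stone, \emph{On $\sigma$-discreteness and Borel isomorphism}, Amer. J. Math. \textbf{85} (1963), 655--666.

\end{thebibliography}

\end{document}
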